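\documentclass[preprint,amsmath,amssymb]{revtex4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Traveling Wavetrains of Prescribed Period in the Complex Cubic--Quintic Ginzburg--Landau Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the periodic traveling wavetrains of the complex cubic--quintic Ginzburg--Landau equation with saturating gain, without assuming that the modulation or any coefficient is small. The main tool is an index formula on the space of symmetry orbits. To each period $L$ and phase shift $\theta$ we attach an explicit integer $W$, computed from the plane waves. For almost every $(L,\theta)$ there are at least $|W|/2$ distinct wavetrains of least period $L$ or $L/2$, and $W$ is an exact signed count when the wavetrains are hyperbolic. If there is an Eckhaus band, $|W|$ grows linearly with $L$. A degenerate Hopf bifurcation is also analyzed, to complete the proof that, for nonzero linear gain, wavetrains of arbitrarily long least period exist if and only if the net gain is positive at some amplitude.
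\end{abstract}
\maketitle

\section{Introduction}

The complex Ginzburg--Landau equation (CGLE) describes slow modulations of an oscillatory instability in an extended medium \cite{AK}. A quintic term is needed when the cubic term fails to saturate the growth, as in models of mode--locked lasers. The resulting equation has a large variety of coherent structures \cite{vSH,AST}. After the plane waves, the simplest are the traveling wavetrains, or modulated amplitude waves. They are the periodic orbits of a three--dimensional ODE in which the speed and the frequency are unknown parameters.

Three groups of papers bear directly on these waves. The first is perturbative. Wavetrains have been constructed near the real Ginzburg--Landau and nonlinear Schr\"odinger limits \cite{Holmes,Doelman,DE,CLL}, by local bifurcation from the zero state or from a plane wave \cite{Takac,LGC}, and, in the standing case, for small powers of the nonlinearity or nearly variational coefficients \cite{CDW,CDP}. Our starting point is the study by Mancas and Choudhury \cite{MC} of the cubic--quintic equation. They locate a Hopf point of the traveling wave ODE numerically and expand the small periodic orbits near it by multiple scales. They leave degenerate Hopf points and global structure for future work.

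The second group is numerical. Brusch et al.\ \cite{B1,B2} continued the wavetrains of the cubic equation to large amplitude at fixed period and mean phase gradient, and found folds, drift bifurcations and period doubling. This suggests that no simple parametrization of all the wavetrains is available.

The third group is topological. Equivariant degree has recently been used to find global branches of spiral waves \cite{GGK}, and unbounded branches of relative equilibria of maximal isotropy that issue from the zero state \cite{Ghanem}. The waves counted below are instead those of least symmetry. To our knowledge, no earlier result gives existence or multiplicity of wavetrains with a prescribed period and phase shift at fixed, arbitrary coefficients.

We prove such a result here, assuming only positive diffusion and saturation of the gain. For almost every period $L$ and phase shift $\theta$, the number of wavetrains of least period $L$ or $L/2$ is at least $|W(L,\theta)|/2$, where $W$ is the explicit integer \eqref{W} (Theorem \ref{T1}). This bound grows linearly in $L$ whenever there is an Eckhaus band, in particular for the coefficients used in \cite{MC} (Theorem \ref{T2}). For nonzero linear gain we also determine exactly which coefficients admit wavetrains, and show that their least periods are then unbounded (Theorem \ref{T3}).

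The general ideas behind the count are known. The index sum in Step 2 below is an equivariant Poincar\'e--Hopf formula of the kind treated in \cite{tD,IV}, and its local terms are Euler characteristics as in \cite{Srz}. The special role of period doubling, and the use of Floquet multipliers to control least periods in a limit, come from the orbit index of Chow, Mallet--Paret and Yorke \cite{CMY}. What is specific to the CGLE is the value of the sum, the compactness of the set of wavetrains with their speeds, and a uniform bound on the contribution of each wavetrain.

The paper is arranged as follows. Section II treats the plane waves and defines $W$. Section III derives the count of the periodic orbits. Section IV evaluates it for long periods. Section V handles the one regime in which the count gives no long wavetrains, by unfolding a degenerate Hopf point.

\section{Stability Analysis of Plane Waves}

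We use the notation of \cite{vSH,MC},
\begin{equation}\label{cgl}
\partial_tA=\epsilon A+(b_1+ic_1)\partial_x^2A-(b_3-ic_3)|A|^2A-(b_5-ic_5)|A|^4A,
\end{equation}
and assume throughout that
\begin{equation}\label{sat}
b_1>0,\qquad\text{and either}\quad b_5>0\quad\text{or}\quad b_5=0<b_3 .
\end{equation}
The real numbers $c_1,c_3,c_5$ are arbitrary. Let $\cN(A)$ denote the last two terms of \eqref{cgl}, and put
\[
d=b_1+ic_1,\qquad \gamma_1=|d|^{-2},\qquad \gamma_3=b_1b_3-c_1c_3,\qquad\gamma_4=b_1b_5-c_1c_5 .
\]
The net gain at intensity $s=|A|^2$ is $h(s)=\epsilon-b_3s-b_5s^2$.

The ansatz $A=e^{-i\omega t}u(z)$, $z=x-vt$, gives
\begin{equation}\label{ode}
d\,u_{zz}+vu_z+(\epsilon+i\omega)u+\cN(u)=0 .
\end{equation}
Writing $u=ae^{i\phi}$ turns this into the system for $(a,a_z,\phi_z)$ of \cite{MC}. To allow zeros of $u$, we take as phase space the three--dimensional manifold $\Gamma=(\C^2\setminus\{0\})/S^1$ of pairs $(u,u_z)$ modulo a common phase.

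A \emph{wavetrain} is a solution whose orbit in $\Gamma$ is periodic and not a point. We write $\ell$ for the least period of that orbit. The wavetrain has \emph{type} $(L,\theta)$ if
\begin{equation}\label{bc}
u(z+L)=e^{i\theta}u(z),
\end{equation}
so that $L=n\ell$ for an integer $n\geq1$. The numbers $v$ and $\omega$ are unknowns. Two wavetrains are identified if they differ by a translation and a constant phase.

The plane waves are $u=\sqrt s\,e^{ikz}$ with $s>0$ and $h(s)=b_1k^2$. Set
\[
B=b_3s+2b_5s^2=-sh'(s),\qquad C=c_3s+2c_5s^2 .
\]
A perturbation $e^{ikx}\eta$ of the corresponding solution of \eqref{cgl} obeys, in the rotating frame,
\[
\eta_t=d(\eta_{xx}+2ik\eta_x)-(B-iC)(\eta+\bar\eta).
\]
Constant $\eta$ gives the eigenvalues $0$ and $-2B$. For $\eta=pe^{iqx}+\bar re^{-iqx}$ with $q>0$, the pair $(p,r)$ evolves by the sideband matrix (compare \cite{SD,B2})
\[
M(q)=-\begin{pmatrix}d(q^2+2kq)+B-iC&B-iC\\ B+iC&\bar d(q^2-2kq)+B+iC\end{pmatrix}.
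\]
With $T=B+b_1q^2$, $X=2b_1kq$ and $Y=c_1q^2-C$, its eigenvalues are
\[
\lambda_\pm=-T-2ic_1kq\pm(\rho+i\sigma),\qquad(\rho+i\sigma)^2=(X+iY)^2+B^2+C^2 .
\]
Here $\rho\sigma=XY$ and $\rho^2-\sigma^2=X^2-Y^2+B^2+C^2$. Hence
\begin{equation}\label{prod}
(T^2-\rho^2)(T^2+\sigma^2)=(T^2-X^2)(T^2+Y^2)-T^2(B^2+C^2)=q^2\Delta ,
\end{equation}
where
\begin{equation}\label{Delta}
\Delta(k,s,q)=T^2\big[\,|d|^2q^2+2(b_1B-c_1C)\big]-4b_1^2k^2(T^2+Y^2)
\end{equation}
and $b_1B-c_1C=s(\gamma_3+2\gamma_4s)$.

Since $\mathrm{Re}\,\lambda_+\,\mathrm{Re}\,\lambda_-=T^2-\rho^2$, the matrix $M(q)$ has no imaginary eigenvalue when $\Delta\ne0$. The number of its unstable eigenvalues is then
\begin{equation}\label{nu}
1\quad\text{if }\Delta<0,\qquad\qquad 1-\sgn T\quad\text{if }\Delta>0 .
\end{equation}
The traveling wave ODE has eigenvalues $\pm iq$ at the plane wave when $\lambda_\pm=-iqv$. For $T\neq0$ this means $\Delta=0$ and $v=2k(c_1B+b_1C)/T$, which is the Hopf locus of \cite{MC} in closed form.

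Now fix $(L,\theta)$, and put $Q=2\pi/L$ and $k_j=(\theta+2\pi j)/L$. A plane wave is \emph{admissible} if its wavenumber is one of the $k_j$. There are finitely many of these. We call $(L,\theta)$ \emph{regular} if $b_1k_j^2\ne\epsilon$ for all $j$, and if every admissible plane wave has $B\ne0$ and $\Delta(k_j,s,mQ)\ne0$ for all integers $m\ge1$. As $\Delta$ is a cubic in $q^2$ with leading coefficient $b_1^2|d|^2$, the regular pairs form an open set of full measure.

Let $\delta=1$ if $b_1k_j^2<\epsilon$ for some $j$, and $\delta=0$ otherwise. With $T$ and $\Delta$ evaluated at $q=Q$, define
\begin{equation}\label{W}
W(L,\theta)=\delta-\sum_{\substack{\text{admissible plane waves}\\ \text{with }\Delta>0}}\sgn(BT).
\end{equation}
This integer is locally constant on the regular pairs. If $b_3\ge0$, then $B>0$, and $W$ is $\delta$ minus the number of admissible plane waves that are stable to the first sideband.

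\section{Index Analysis of Periodic Orbits}

In this section we relate $W$ to the wavetrains. Steps 1--3 count the relative equilibria of a Galerkin system. Steps 4 and 5 pass to the limit, and Steps 6--8 determine how much one wavetrain can contribute. The outcome is stated as Theorem \ref{T1}.

Fix a regular pair $(L,\theta)$. Let $\cH$ be the real Hilbert space of functions satisfying \eqref{bc}, with $\langle u,w\rangle=\mathrm{Re}\int_0^Lu\bar w\,dz$, and let $\cH^1,\cH^2$ be its Sobolev subspaces. Phase rotations and translations act on $u=\sum u_je^{ik_jz}$ through the torus $G=\mathbb T^2$, by $u_j\mapsto e^{i(\alpha+j\beta)}u_j$. The tangent space of the orbit $Gu$ is spanned by $iu$ and $u_z$.

The isotropy group $G_u$ is $G$ if $u=0$, and a circle if $u$ is a single mode. Otherwise it is cyclic, of order the greatest common divisor of the differences of the indices present in $u$. For a wavetrain this order is $n=L/\ell$.

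\step{Step 1. Floquet multipliers.}
Let $u$ be a wavetrain with $u(z+\ell)=e^{i\vartheta}u(z)$, and put
\[
\cL=d\partial_z^2+v\partial_z+\epsilon+i\omega+\cN'(u),\qquad\tau w=e^{-i\vartheta}w(\cdot+\ell).
\]
On $\cH$, the map $\tau$ generates $G_u$. It also acts on the four--dimensional real space of all solutions of $\cL w=0$, where it fixes $iu$ and $u_z$. By Liouville's formula its two remaining eigenvalues, the multipliers, satisfy
\begin{equation}\label{liou}
\rho_1\rho_2=e^{-2b_1\gamma_1v\ell}.
\end{equation}
We call $u$ \emph{elliptic} if its multipliers are nonreal and of modulus one. By \eqref{liou}, an elliptic wavetrain has $v=0$.

\step{Step 2. An index sum.}
Let $V_N$ be the span of the modes $|j|\le N$. Let $F$ be a smooth $G$--equivariant vector field on $V_N$ that points inward on the boundary of a ball $\mathcal B$ centered at $0$. An orbit $O=Gu$ is a \emph{relative equilibrium} if $F(u)+vu_z+i\omega u=0$ for some $v,\omega$. It is \emph{hyperbolic} if $F'(u)+v\partial_z+i\omega$ has no imaginary eigenvalue on $V_N/T_uO$.

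The unstable subspace $E$ of this map is a representation of $G_u$. Let $E^*\subset E$ consist of the points with trivial isotropy, and define the weight
\[
\mu(O)=\chi_c(E^*/G_u).
\]
Here $\chi_c$ is the Euler characteristic with compact supports. It is additive and multiplicative, with $\chi_c(\R)=-1$ and $\chi_c(S^1)=0$. We claim that if all relative equilibria in $\mathcal B$ are hyperbolic, then they are finite in number and
\begin{equation}\label{sum}
\sum_O\mu(O)=0 .
\end{equation}

Let $\mathcal B_s\subset\mathcal B$ be the closed cone of points with nontrivial isotropy. The spaces $\mathcal B/G$ and $\mathcal B_s/G$ are compact and semialgebraic, hence polyhedra, and both are contractible. The field induces a semiflow $\varphi_t$ on each. By the Lefschetz--Hopf theorem \cite{GD}, the fixed point indices of $\varphi_t$ add up to $1$ on each space.

Near $O$, the semiflow is the quotient by $G_u$ of the flow of a $G_u$--equivariant field on the normal slice \cite{Field,Krupa}. That field has a hyperbolic zero with unstable space $E$. So $O$ is an isolated invariant set, and finiteness follows by compactness.

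For small $t$, the map $\varphi_t$ has no other fixed points. Indeed, suppose points $x_i$ are fixed by $\varphi_{t_i}$ with $t_i\to0$. Any limit of the $x_i$ is a relative equilibrium, and the whole trajectory of $x_i$ then stays near it. For large $i$, $x_i$ must therefore be that relative equilibrium.

To find the index of $O$, deform the field on the slice to its linear part, and then to $(x_u,-x_s)$ in unstable and stable coordinates. The zero stays hyperbolic, so the index does not change. Next contract the stable component of the time--$t$ map to zero. By commutativity, the index equals that of $x\mapsto e^tx$ at the vertex of a cone $\mathcal C$. This cone is $E/G_u$ for the first space and $(E\setminus E^*)/G_u$ for the second.

On the one--point compactification of $\mathcal C$, the map is homotopic to the identity. Its only other fixed point is $\infty$, which is attracting and has index $1$. The vertex therefore has index $\chi(\mathcal C\cup\{\infty\})-1=\chi_c(\mathcal C)$. Subtracting the two Lefschetz sums gives \eqref{sum}.

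\step{Step 3. The Galerkin count.}
Let $P_N$ be the projection onto $V_N$, and consider
\[
F_N(u)=d\,u_{zz}+\epsilon u+P_N\cN(u)+R_N(u),
\]
where $R_N$ is equivariant, so that $R_N(0)=0$. By \eqref{sat} there is $M_0$ with $sh(s)\le M_0-2s$ for $s\geq0$. Take $\mathcal B=\{\|u\|^2\le M_0L+1\}$, and require $\|R_N'\|\le1/N$ there. Then
\begin{equation}\label{energy}
\langle F_N(u),u\rangle\le M_0L-\|u\|^2-b_1\|u_z\|^2 ,
\end{equation}
so $F_N$ points inward.

Field's equivariant Kupka--Smale theorem \cite{Field} implies that, on a compact $G$--manifold, the smooth equivariant fields whose relative equilibria are all hyperbolic are $C^1$--dense. We apply it on $V_N\cup\{\infty\}$, after a cutoff outside $\mathcal B$. It provides an arbitrarily small $R_N$ for which Step 2 applies.

For large $N$ and $R_N=0$, regularity makes the origin and the admissible plane waves hyperbolic. Sideband pairs cut by the truncation have large $q$ and are stable. We take $R_N$ so small that these orbits persist with the same unstable representations, and that no other single--mode relative equilibria appear.

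To compute the weights, split $E$ into irreducible summands, and divide $E^*$ according to which complex coordinates are nonzero.

\emph{The origin.} Here $E$ is spanned by the $\nu_0$ consecutive modes with $b_1k_j^2<\epsilon$. A piece of $E^*$ with $r$ nonzero coordinates has quotient $\R^r\times\mathbb T^{r-2}$. Only $r=2$ contributes, and then the two modes must be adjacent. So $\mu=\max(\nu_0-1,0)=\nu_0-\delta$.

\emph{A plane wave.} Here $E=\R^e\oplus\bigoplus_{m\ge1}\C^{\nu_m}$. The integer $e$ is $1$ if $B<0$ and $0$ otherwise, and $\nu_m$ is given by \eqref{nu} with $q=mQ$. The isotropy circle acts on $\C^{\nu_m}$ with weight $m$. A piece with $r$ nonzero complex coordinates has quotient $\R^{e+r}\times\mathbb T^{r-1}$. Only $r=1$ contributes, and then $m=1$. So $\mu=-\nu_1\sgn B$.

\emph{Isotropy of finite order $n$.} We have
\begin{equation}\label{mu}
\mu=\begin{cases}(-1)^{\dim E},&n=1,\\[2pt] \frac12\big[(-1)^{\dim E}-(-1)^{\dim E^+}\big],&n=2,\\[2pt] 0,&n\ge3.\end{cases}
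\end{equation}
For $n=2$ we have written $E=E^+\oplus E^-$, where the generator acts by $\pm1$ on $E^\pm$; then $E^*=E\setminus E^+$. For $n\ge3$, every point of $E^*$ has a nonzero complex coordinate, so every piece has a factor $\C\setminus\{0\}$.

Since $h(s)\to-\infty$, the sum of $\sgn B$ over the positive roots of $h(s)=b_1k_j^2$ is $1$ if $b_1k_j^2<\epsilon$, and $0$ otherwise. The sum over all admissible plane waves is thus $\nu_0$. Inserting this and \eqref{nu} in \eqref{sum}, we obtain
\begin{equation}\label{count}
\sum_{O\text{ with finite isotropy}}\mu(O)=\sum_{\text{plane waves}}\nu_1\sgn B-(\nu_0-\delta)=W(L,\theta).
\end{equation}

\step{Step 4. Compactness.}
Let $u_N$ be relative equilibria of $F_N$ with finite isotropy, with $N\to\infty$. We show that a subsequence of $(u_N,v_N,\omega_N)$ converges in $\cH^2\times\R^2$ to a wavetrain. The same argument, without $P_N$ and $R_N$, applies to any sequence of wavetrains of type $(L,\theta)$.

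The left side of \eqref{energy} vanishes at $u_N$. So $u_N$ is bounded in $\cH^1$, and hence uniformly. The function $r_N=P_N\cN(u_N)+R_N(u_N)$ is then bounded in $\cH$, and
\begin{equation}\label{four}
\big[\epsilon-dk_j^2+i(\omega_N+v_Nk_j)\big]u_{N,j}=-r_{N,j}.
\end{equation}
The real part of the bracket is $\epsilon-b_1k_j^2\neq0$, whatever $v_N$ and $\omega_N$ are. Hence $\|u_N\|_{\cH^2}\le c\|r_N\|$, and a subsequence converges in $\cH^1$ to some $u$. If $u=0$, then $\|r_N\|=o(\|u_N\|)$, which is impossible.

Suppose that $u$ is a single mode, of index $j$. By \eqref{four}, $u$ is an admissible plane wave and $\omega_N+v_Nk_j$ converges. The function $w_N=(\partial_z-ik_j)u_N$ is nonzero and has no $j$th mode. By equivariance it lies in the kernel of
\[
\cL_N=F_N'(u_N)+v_N\partial_z+i\omega_N .
\]
On functions without a $j$th mode, $\cL_N$ differs by $o(1)$ in norm from the direct sum of the blocks $M(mQ)+imQv_N$, $m\geq1$, truncated to $V_N$.

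These blocks have inverses bounded uniformly in $m$ and $v_N$. For large $m$ this holds because their Hermitian parts are at most $-1$. For the remaining $m$ it holds because $M(mQ)$ has no imaginary eigenvalue. Thus $w_N=0$ for large $N$, a contradiction.

So $u$ has two nonzero coefficients, and the corresponding equations \eqref{four} bound $v_N$ and $\omega_N$. Along a further subsequence these converge. The equation then gives convergence in $\cH^2$ to a solution of \eqref{ode}.

\step{Step 5. The least period of the limit.}
Suppose in addition that $\mu(Gu_N)\ne0$, so that $G_{u_N}$ has order at most $2$. We show that the limit $u$ has $n\le2$ or is elliptic.

First let $g\in G_u$ have prime order $p$, with $gu_N\ne u_N$ along a subsequence. Both $u_N$ and $gu_N$ solve the same equation, and both tend to $u$. Their difference, normalized in $\cH$, solves a linear equation whose operator tends to $\cL$, and it is bounded in $\cH^2$. A subsequence converges to some $w\ne0$ with
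\begin{equation}\label{virt}
\cL w=0,\qquad w+gw+\dots+g^{p-1}w=0 .
\end{equation}
If $n$ has an odd prime factor $p$, apply this to $g=\tau^{n/p}$. It yields a multiplier $\rho_1$ for which $\rho_1^{n/p}$ is a primitive $p$th root of unity. So $u$ is elliptic.

The remaining case with $n\ge3$ is $4\mid n$. Put $g=\tau^{n/2}$ and $\cH^-=\{w:gw=-w\}$. It suffices to find a kernel vector of $\cL$ in $\cH^-$, since then $\rho_1^{n/2}=-1$ with $n/2$ even. If $gu_N\ne u_N$ along a subsequence, \eqref{virt} gives one.

Otherwise $G_{u_N}=\{1,g\}$, and $\dim E^-$ is odd by \eqref{mu}. Then $\cL_N$ has negative determinant on the even--dimensional space $\cH^-\cap V_N$. On that space $P_N\cL$ commutes with $\tau^{n/4}$, whose square is $-1$, so its determinant is nonnegative. Some convex combination of the two operators therefore has a unit kernel vector. As before, a subsequence of these vectors converges to a kernel vector of $\cL$ in $\cH^-$.

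Together with \eqref{count} and Step 4, this proves part a of Theorem \ref{T1}.

\step{Step 6. A null set of exceptional pairs.}
Here $L$ and $\theta$ vary. Near a periodic orbit in $\Gamma$ with a chosen period, not necessarily the least, take an analytic section with coordinates $\xi\in\R^2$, and lift it analytically to $\C^2$. For $y=(\xi,v,\omega)\in\R^4$, let $\xi+D(y)$ be the point of return after a time near the chosen period. Let $\Pi(y)$ be the pair formed by the return time and the phase shift. Both $D$ and $\Pi$ are analytic. Countably many such charts contain all wavetrains with all their periods.

In each chart, the set $\{D=0,\ v=0,\ \det D_\xi\ne0\}$ is a curve. It contains the elliptic wavetrains whose least period belongs to the chart. Their types, including all multiples, therefore form a null set.

The semianalytic sets $\{D=0,\ D'\ne0\}$ and $\{D=0,\ D'=0\}$ are countable unions of submanifolds $S$ \cite{BM}. By Sard's theorem, the critical values of all the maps $\Pi|_S$ form a null set.

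Call $(L,\theta)$ \emph{generic} if it is regular, and if $(L,\theta)$, $(L/2,\theta/2)$ and $(L/2,\theta/2+\pi)$ all avoid these two null sets. Almost every pair is generic.

Let $y\in S$ represent a wavetrain whose type avoids the second null set, and put $\mathcal K=\ker D'\cap\ker\Pi'$. We have $T_yS\subset\ker D'$, and $\Pi'$ maps $T_yS$ onto $\R^2$. Hence $\dim\mathcal K=\dim\ker D'-2$, which is at most $1$ unless $D'(y)=0$.

Suppose that $D'(y)=0$. The flow on $\Gamma$ has constant divergence $-2b_1\gamma_1v$ with respect to the volume induced from $\C^2$. If $\varkappa>0$ is the flux density through the section and $\Pi_1$ is the return time, it follows that
\[
\det(I+D_\xi)=e^{-2b_1\gamma_1v\Pi_1}\,\frac{\varkappa(\xi,v,\omega)}{\varkappa(\xi+D,v,\omega)} .
\]
At $y$ this gives $v=0$. Differentiation in $v$ then gives $\partial_v\operatorname{tr}D_\xi=-2b_1\gamma_1\Pi_1\ne0$, so $D''(y)\ne0$. On the other hand $D'$ vanishes along $S$, so $D''(T_yS,\cdot)=0$, and $\R^4=T_yS+\mathcal K$. We conclude that
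\begin{equation}\label{alt}
\dim\mathcal K\le1,\qquad\text{or}\qquad \dim\mathcal K=2,\quad v=0,\quad D'=0,\quad D''|_{\mathcal K\times\mathcal K}\ne0 .
\end{equation}

\step{Step 7. The contribution of one wavetrain.}
Let $(L,\theta)$ be generic. We may assume that only finitely many wavetrains of this type have $n\le2$, since otherwise part b of Theorem \ref{T1} is trivial. Let $u$ be one of them, and define $\Psi:\cH^2\times\R^2\to\cH\times\R^2$ by
\[
\Psi(w,\omega,v)=\big(d\,w_{zz}+vw_z+(\epsilon+i\omega)w+\cN(w),\ \langle w,iu\rangle,\ \langle w,u_z\rangle\big).
\]
Every function near $u$ has isotropy contained in $G_u$. The last two equations are transverse to the orbit of $u$. So $u$ is an isolated zero of $\Psi$.

Multiplying the first component by $(d\partial_z^2-1)^{-1}$ makes $\Psi$ a compact perturbation of the identity. Let $\iota$ be its Leray--Schauder index at $u$. Up to sign, $\iota$ is the local degree of the Lyapunov--Schmidt reduction $\psi:\R^c\to\R^c$, where $c=\dim\ker\Psi'$ and $\psi'(0)=0$ \cite{KZ}. We claim that
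\begin{equation}\label{iota}
|\iota|\le2,\qquad\text{and}\quad|\iota|\le1\ \text{ if }v\ne0 .
\end{equation}

The reduction supplies a family $(w,\omega,v)(t)$, $t\in\R^c$, tangent to $\ker\Psi'$, along which $\Psi=O(|t|^p)$. Here $p=2$, and we may take $p=3$ if $\psi$ has no quadratic part. Solve \eqref{ode} exactly with these parameters and with the data of $w(t)$ at $z=0$. Follow the solution to the section of Step 6, and call the resulting point $y(t)$. By Gronwall's inequality,
\[
D(y(t))=O(|t|^p),\qquad \Pi(y(t))=(L,\theta)+O(|t|^p).
\]
The map $y(t)$ is an immersion at $0$. Indeed, a vector in $\ker\Psi'$ that does not move $y$ has zero $\omega$ and $v$ components. Its $w$ component is then a combination of $iu$ and $u_z$, and the last two equations force it to vanish. Thus $c\le\dim\mathcal K$.

If $c\le1$, then $|\iota|\le1$. If $c=2$, then \eqref{alt} gives $v=0$ and rules out $p=3$. Some component of $\psi$ then has a nonzero quadratic part, so it has at most four zeros on a small circle. The winding number of $\psi$ is therefore at most $2$ in absolute value. This proves \eqref{iota}.

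When $n=2$, the same argument applies to the restriction $\Psi^+$ of $\Psi$ to the functions fixed by $\tau$. This is the problem of type $(L/2,\vartheta)$ with $2\vartheta\equiv\theta$. Its index $\iota^+$ also satisfies \eqref{iota}.

Let $\Psi_N$ be the map on $V_N\times\R^2$ obtained by using $F_N$ in $\Psi$. It is a Galerkin approximation of $\Psi$, up to a term of size $1/N$. Its degree near $u$ is therefore $\iota$ for large $N$. Likewise the degree of $\Psi_N^+$ is $\iota^+$.

At a zero $w$ of $\Psi_N$ near $u$, split $V_N$ into the span of $iw,w_z$ and a complement. The Jacobian determinant is the product of two factors. One is the determinant of the linearization on $V_N/T_wGw$, whose sign is $(-1)^{\dim E}$ because this space has even dimension. The other is close to the Gram determinant of $iu,u_z$, and is positive.

By the implicit function theorem, each relative equilibrium $Gw$ near $Gu$ gives exactly $|G_u|/|G_w|$ zeros of $\Psi_N$ near $u$. So, by \eqref{mu}, the total weight of the relative equilibria near $Gu$ is
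\[
\iota\quad\text{if }n=1,\qquad\qquad\tfrac12(\iota-\iota^+)\quad\text{if }n=2 .
\]
In either case it obeys the bounds \eqref{iota}.

No wavetrain of generic type is elliptic. By Steps 4 and 5, for large $N$ every orbit with nonzero weight in \eqref{count} lies near one of the wavetrains with $n\le2$. Summing their contributions proves part b.

\step{Step 8. Hyperbolic wavetrains.}
Return to any regular pair. Call a wavetrain \emph{hyperbolic} if the only imaginary eigenvalue of $\cL$ on $\cH$ is $0$, with algebraic multiplicity two. Let $m(u)$ be the number of eigenvalues with positive real part, counted with multiplicity. For $n=2$, let $m^-(u)$ be the number of these on $\{\tau w=-w\}$.

Suppose that all wavetrains of type $(L,\theta)$ are hyperbolic. They are then nondegenerate zeros of the maps $\Psi$, and by Step 4 they are finite in number. For large $N$, exactly one relative equilibrium of $F_N$ lies near each, and by uniqueness it has the same isotropy. By Step 4 there are no others with finite isotropy.

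Extend $\cL_N$ by $d\partial_z^2-1$ on $V_N^\perp$. Then $\cL_N\to\cL$ in norm as operators from $\cH^2$ to $\cH$. An estimate of the numerical range confines all their eigenvalues with nonnegative real part to a fixed disc. Spectral continuity \cite{Kato} gives $\dim E=m(u)$ and $\dim E^-=m^-(u)$ for large $N$. Now \eqref{mu} and \eqref{count} give part c.

\medskip
We have proved the following.

\begin{theorem}\label{T1}
Assume \eqref{sat}, and let $W$ be given by \eqref{W}.
\begin{itemize}
\item[a.] If $(L,\theta)$ is regular and $W\ne0$, there is a wavetrain of type $(L,\theta)$ that either has least period $L$ or $L/2$, or is an elliptic standing wave.
\item[b.] For almost every $(L,\theta)$ there are at least $|W|/2$ distinct wavetrains of type $(L,\theta)$ with least period $L$ or $L/2$. There are at least $|W|$ unless one of them has $v=0$.
\item[c.] If $(L,\theta)$ is regular and all wavetrains of this type are hyperbolic, then they are finite in number and
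\[
\sum_{\ell=L}(-1)^{m(u)}+\sum_{\substack{\ell=L/2\\ m^-(u)\ \mathrm{odd}}}(-1)^{m(u)}=W .
\]
\end{itemize}
\end{theorem}

\section{Discussion of Results}

We now evaluate $W$ for long periods. Assume that $\epsilon\ne0$ and that $h(s)>0$ for some $s>0$.

For small $Q$, every plane wave with $\Delta(k,s,Q)>0$ has $BT>0$. If not, there is a sequence of plane waves with $Q\to0$, $\Delta>0$ and $-b_1Q^2\le B\le0$. Along a subsequence $s$ tends to $0$ or to the maximum point of $h$. In either case $k^2$ has a positive limit. Now
\[
\frac{\Delta}{T^2+Y^2}=\frac{T^2}{T^2+Y^2}\big[\,|d|^2Q^2+2(b_1B-c_1C)\big]-4b_1^2k^2 .
\]
If $C\to0$, the bracket tends to zero. Otherwise the factor in front of it does. So $\Delta<0$ eventually, a contradiction. For large $L$ we therefore have
\begin{equation}\label{Wlong}
W=\delta-\#\{\text{admissible plane waves with }\Delta(k,s,Q)>0\},
\end{equation}
with $\delta=1$ for $\epsilon>0$ and $\delta=0$ for $\epsilon<0$.

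The condition $\Delta(k,s,0)>0$ reads
\begin{equation}\label{eck}
sB^2(\gamma_3+2\gamma_4s)>2b_1^2k^2(B^2+C^2).
\end{equation}
Where $B>0$, this is Eckhaus stability to long waves. It holds on finitely many arcs of the curve $h(s)=b_1k^2$. Each arc has $B\neq0$, and so is a graph over an interval of $k$. Let $K$ be the total length of these intervals.

On compact subarcs, $\Delta(k,s,Q)>0$ for small $Q$. The $k_j$ have spacing $2\pi/L$, so \eqref{Wlong} gives $-W\ge(K/2\pi-o(1))L$, uniformly in $\theta$. Also, \eqref{eck} holds at $k=0$ for any positive zero of $h$ with $\gamma_3+2\gamma_4s>0$, because the zeros of $h$ are simple. Theorem \ref{T1}b now yields the following.

\begin{theorem}\label{T2}
Assume \eqref{sat}, $\epsilon\ne0$ and $K>0$. For almost every $(L,\theta)$, the number of distinct wavetrains of type $(L,\theta)$ with least period $L$ or $L/2$ is at least
\[
\Big(\frac{K}{4\pi}-o(1)\Big)L\qquad(L\to\infty),
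\]
uniformly in $\theta$. If $h$ is positive somewhere on $(0,\infty)$ and $\gamma_3+2\gamma_4s>0$ at a positive zero of $h$, then $K>0$.
\end{theorem}

The example of \cite{MC} has $b_1=0.08$, $b_3=-0.65$, $b_5=0.1$, $c_1=0.5$, $c_3=1$ and $c_5=-0.07$. Then $\gamma_3+2\gamma_4s=0.086s-0.552$, which is positive for $s\ge6.42$, and $h(6.42)=\epsilon+0.05136$. Theorem \ref{T2} therefore applies for every nonzero $\epsilon>-0.05$. This includes the value $\epsilon=-0.00008$ at which one limit cycle is displayed in \cite{MC}.

The cubic equation, with $b_5=c_5=0$ and $\epsilon=b_1=b_3=1$, is covered on both sides of the Benjamin--Feir line. If $c_1c_3<1$, then $K=2k_E$, where $k_E^2=(1-c_1c_3)/(3-c_1c_3+2c_3^2)$. If $c_1c_3>1$, then $s=1-k^2$ and \eqref{Delta} give
\[
\Delta\le T^2\big[(1+c_1^2)Q^2-2(c_1c_3-1)(1-k^2)-4k^2\big].
\]
Hence $W=1$ as soon as $(1+c_1^2)Q^2<\min\{2(c_1c_3-1),4\}$. Wavetrains thus exist for almost all such pairs, even beyond the fold at which the primary branch ends in the computations of \cite{B1,B2}. There is no conflict, since we fix the phase shift only modulo $2\pi$ and allow the least period $L/2$.

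When $K=0$ we can still find long wavetrains in two cases. In each, we show that $W\ne0$ on a set of positive measure with $L$ arbitrarily large. Theorem \ref{T1}b then gives unbounded least periods.

\emph{Case 1: $\epsilon>0$.} At $\theta=\pi$ the admissible plane waves come in pairs $\pm k$ with equal contributions, and $\delta=1$ for large $L$. So $W$ is odd at and near $(L,\pi)$, provided this pair is regular. We check that it is regular for all but countably many $L$.

Only $\Delta\neq0$ needs an argument. For given $j$ and $m$, the ratio of $q=mQ$ to $k=(j+\frac12)Q$ is fixed. Substituting $k^2=h(s)/b_1$ makes $\Delta$ a polynomial in $s$, and it suffices to show that this polynomial is not zero. At $s=0$ it equals $b_1^2|d|^2q^4(q^2-4k^2)$, which is nonzero unless $q=2|k|$.

If $q=2|k|$, we may take $k>0$. Then $X=b_1q^2=4h$ and $T=X+B$, and \eqref{prod} becomes
\[
q^2\Delta=B(2X+B)Y^2+T^2(2XB-C^2).
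\]
The coefficient of $s$ is $2b_3X(T^2+Y^2)|_{s=0}$, which is nonzero if $b_3\ne0$. If $b_3=0$, then $T=4\epsilon-2b_5s^2$ vanishes at two points $\pm s_1$, where the expression equals $-B^2Y^2$. Since $Y+c_3s$ is even in $s$, identical vanishing would force $c_3=0$. But then the coefficient of $s^2$ is $4b_5X(T^2+Y^2)|_{s=0}>0$.

\emph{Case 2: $\epsilon<0$, and $\gamma_3+2\gamma_4s\ge0$ at a positive zero of $h$.} At this zero, $\Delta(0,s,Q)>0$ for small $Q>0$. For $\theta$ near $0$, the nearby plane wave with $k=\theta/L$ also has $\Delta>0$. So $W\le-1$ by \eqref{Wlong}.

These results concern existence and number. They do not assert that any wavetrain is stable in time. Indeed, when $W<0$ and Theorem \ref{T1}c applies, at least $|W|$ of the wavetrains have $m(u)$ odd and are unstable.

\section{Degenerate Hopf Bifurcation and Emergence of Long Wavetrains}

One regime remains. In it $\epsilon<0$, the gain $h$ has two positive zeros $s_-<s_+$, and $\gamma_3+2\gamma_4s<0$ at both, hence on all of $[s_-,s_+]$. Here \eqref{eck} fails everywhere, and $W=0$ for large $L$.

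The uniform oscillation at $s_+$, however, has eigenvalues $0,\pm i\Omega$ in the traveling wave ODE with $v=0$. This is the degeneracy called $\mathrm F_2$ in \cite{MC}. For the cubic equation, the primary branch of small standing waves at such a point was constructed in \cite{Takac,LGC}. We obtain long wavetrains near it by a standard reversibility argument (compare \cite{Vdb}), once the sign of one coefficient has been determined.

Set $v=0$ and $s_0=a_0^2=s_+$. Let $\omega_0$ be the frequency of the uniform oscillation, and define real quadratic polynomials $f,g$ by
\[
d\,(f+ig)(s)=\epsilon+i\omega_0-(b_3-ic_3)s-(b_5-ic_5)s^2 .
\]
Then $f(s_0)=g(s_0)=0$ and $b_1f-c_1g=h$. Also $f'=-\gamma_1(\gamma_3+2\gamma_4s)>0$ on $[s_-,s_+]$. With $u=ae^{i\phi}$, $s=a^2$, $J=s\phi_z$ and $\omega=\omega_0+\zeta/\gamma_1$, equation \eqref{ode} becomes
\begin{equation}\label{stand}
a_z=b,\qquad b_z=\frac{J^2}{a^3}-(f+c_1\zeta)a,\qquad J_z=-(g+b_1\zeta)s .
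\end{equation}

The function $\Lambda=h'/f'$ is a ratio of affine functions with no pole on $[s_-,s_+]$. It is positive at $s_-$ and negative at $s_+$. Hence $\Lambda(s_0)<0$ and $\Lambda'(s_0)<0$. Moreover $c_1\ne0$, since otherwise $\Lambda\equiv b_1$.

Put $\kappa=g'(s_0)/f'(s_0)$, so that $g-\kappa f=p(s-s_0)^2$ for a constant $p$. From $g'/f'=(b_1-\Lambda)/c_1$ we find
\begin{equation}\label{signs}
\kappa=\frac{b_1-\Lambda(s_0)}{c_1},\qquad p=-\frac{f'(s_0)\Lambda'(s_0)}{2c_1},\qquad\text{so that}\quad \kappa p>0 .
\end{equation}

Introduce the variables
\[
I=J-\kappa ab,\qquad \mathcal E=\tfrac12b^2+\int_{a_0}^af(\alpha^2)\alpha\,d\alpha ,
\]
and choose $\zeta=-\kappa\eta^2/(s_0\Lambda(s_0))$, with $\eta>0$ small. Since $b_1-\kappa c_1=\Lambda(s_0)$, system \eqref{stand} gives exactly
\[
I_z=\kappa\eta^2\frac{s}{s_0}-\kappa\Big(b^2+\frac{J^2}{s}\Big)-ps(s-s_0)^2,\qquad
\mathcal E_z=b\Big(\frac{J^2}{a^3}-c_1\zeta a\Big).
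\]
Let $\Omega^2=2s_0f'(s_0)$, and scale
\[
\Omega(a-a_0)=\eta r\cos\chi,\qquad b=-\eta r\sin\chi,\qquad I=\eta m,\qquad\mathcal E=\eta^2e .
\]
Then $e=r^2/2+O(\eta)$, $\chi_z=\Omega+O(\eta)$, and $J=\eta(m-\kappa a_0r\sin\chi)+O(\eta^2)$. The derivatives $m_z$ and $e_z$ are $O(\eta)$. Averaging over $\chi$ gives, in the slow variable $Z=\eta\chi/\Omega$,
\begin{equation}\label{avg}
m_Z=\kappa\Big(1-\frac{m^2}{s_0}-\beta e\Big),\qquad e_Z=\frac{2\kappa}{s_0}\,me,\qquad
\beta=1+\kappa^2+\frac{2ps_0}{\kappa f'(s_0)} .
\end{equation}
By \eqref{signs}, $\beta>0$. So \eqref{avg} has the equilibrium $(m,e)=(0,1/\beta)$, with eigenvalues $\pm i\kappa\sqrt{2/s_0}$.

Fix $e_0\ne1/\beta$ close to $1/\beta$. The solution of \eqref{avg} starting from $(0,e_0)$ makes a half turn about the equilibrium. It crosses $m=0$ transversally at some $Z_1>0$, with $e=e_1\ne e_0$.

By the first order averaging theorem \cite{SVM}, the solution of \eqref{stand} with $(\chi,m,e)=(0,0,e_0)$ at $z=0$ follows this solution to within $O(\eta)$ on bounded intervals of $Z$. For a large integer $n$, vary $\eta$ so that $2\pi n\eta/\Omega$ runs over a small fixed interval around $Z_1$. The value of $m$ at $\chi=2\pi n$ then changes sign. It therefore vanishes for some $\eta=\eta_n$, and $2\pi n\eta_n/\Omega\to Z_1$.

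For this $\eta_n$ we have $b=J=0$, that is $u_z=0$, at both $\chi=0$ and $\chi=2\pi n$. Equation \eqref{ode} with $v=0$ is invariant under reflection, so $u$ is even about both points. Hence $u$ is periodic.

Along its orbit, $e$ varies by at least $|e_1-e_0|/2$, while $|e_z|=O(\eta_n)$. So $u$ is a wavetrain whose least period is at least a positive constant times $1/\eta_n$, and this tends to infinity with $n$.

Finally, any solution of \eqref{ode} and \eqref{bc} satisfies
\[
b_1\int_0^L|u_z|^2\,dz=\int_0^Lh(|u|^2)|u|^2\,dz .
\]
So there is no wavetrain if $h\le0$ on $(0,\infty)$. Combining this with Cases 1 and 2 of Section IV and the construction above, we obtain the following dichotomy.

\begin{theorem}\label{T3}
Assume \eqref{sat} and $\epsilon\ne0$, and let $c_1,c_3,c_5$ be arbitrary.
\begin{itemize}
\item[a.] If $\epsilon>0$, or if $b_3<0$ and $b_3^2+4\epsilon b_5>0$, then \eqref{cgl} has wavetrains of arbitrarily large least period.
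\item[b.] In all other cases \eqref{cgl} has no wavetrain.
\end{itemize}
\end{theorem}

Several questions are left open. These include the dichotomy at $\epsilon=0$, and whether the factor $1/2$ in Theorem \ref{T1}b can always be removed. Another is whether the long wavetrains of Theorem \ref{T2} converge to homoclinic orbits or to heteroclinic cycles.

\end{document}
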